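# Magnetic flux and self-similar blow-up in viscous, non-resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae excluded backward self-similar singularities of viscous, non-resistive MHD when the velocity profile is globally Lipschitz and lies in a suitable Lebesgue space, and the magnetic profile lies in $L^q$ for all small $q>0$. We assume only that the velocity grows at most like $|y|^\alpha$ with $\alpha<1$. In two dimensions we prove triviality with no decay or growth condition on the magnetic field. In three dimensions we prove that the unsigned magnetic flux of a nontrivial profile through large spheres grows at least linearly. In particular, it suffices that the radial component of the field lie in the critical space $L^3$, and small critical tails are also excluded. The proof uses the topology of field lines in place of bounds on the velocity gradient.

## 1. Introduction

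Let $n\in\{2,3\}$ and $\nu>0$, and consider

$$
\partial_tv+v\cdot\nabla v-b\cdot\nabla b+\nabla\pi=\nu\Delta v,\qquad
\partial_tb+v\cdot\nabla b=b\cdot\nabla v,\qquad
\operatorname{div}v=\operatorname{div}b=0 .
$$

A backward self-similar solution with blow-up time $0$ has the form $(v,b)(x,t)=|t|^{-1/2}(V,B)(x/\sqrt{|t|})$ for $t<0$. With $W=\frac12y+V$, the equations become

$$\tfrac12V+W\cdot\nabla V-B\cdot\nabla B+\nabla\Pi=\nu\Delta V,\tag{1}$$

$$\tfrac12B+W\cdot\nabla B=B\cdot\nabla V.\tag{2}$$

A *profile* is a pair of divergence-free fields $V,B\in C^1(\mathbb R^n;\mathbb R^n)$ satisfying (2), and satisfying (1) in distributions for some distribution $\Pi$. No global bound is part of this definition. A profile is *trivial* if $B=0$ and $V$ is constant. A trivial profile with $V\in L^p$, $p<\infty$, is zero. We write $D_R=\{|y|<R\}$.

### Previous results

For $B=0$ and $n=3$, Nečas, Růžička and Šverák [10] proved triviality for $V\in L^3$. Tsai [11] proved it for $V\in L^p$, $3<p\le\infty$, and for solutions of finite local energy. Extensions to Lorentz and Morrey spaces are in [5, 13]. For positive resistivity, the case $V,B\in L^3$ follows from Mahalov, Nicolaenko and Shilkin [9].

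For zero resistivity, the best results I know are the following.

* Chae [1, Theorem 1.1] proved triviality under three hypotheses: $\nabla V\in L^\infty$; $V\in L^p$, with $3\le p<\infty$ if $n=3$ and $p=2$ if $n=2$; and $B\in L^q$ for all sufficiently small $q>0$. His Theorem 1.2 treats $H^m$ profiles with $\|\nabla V\|_\infty+\|\nabla B\|_\infty$ small.
* The preprint [3, Corollary 3.1] states triviality for $n=3$ when $V,B\in L^2$ satisfy an additional weighted bound.
* Two arguments for inviscid flows carry over to (2). The proof of [2, Theorem 3.1] gives $B=0$ if $\nabla V\to0$ at infinity and $|B|=O(|y|^{-1-\varepsilon})$. The vorticity argument of Chae and Shvydkoy [4, Theorem 4.1] gives $B=0$ if $\nabla V\to0$ and $B\in L^q(\mathbb R^3)$ for some $q<3$.

The scale-invariant decay rate is $|y|^{-1}$. All these results require every component of $B$ to decay faster than this by a power, pointwise or in an integral sense.

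### New results

Our basic hypothesis is

$$|V(y)|\le C(1+|y|)^\alpha\quad\text{for some }\alpha\in[0,1).\tag{G}$$

The hypotheses of [1] make $V$ bounded, so they imply (G). For $n=3$ put

$$B_r=B\cdot\frac y{|y|},\qquad F(R)=\int_{|y|=R}|B_r|\,dS,\qquad \kappa(B)=\liminf_{R\to\infty}\frac{F(R)}R .$$

**Theorem 1.**

**(a)** If $n=2$, every profile satisfying (G) is trivial.

**(b)** If $n=3$, every profile satisfying (G) and $\kappa(B)=0$ is trivial.

**(c)** Let $n=3$, $M>0$ and $0<\mu<1$. There is $\varepsilon=\varepsilon(M,\mu,\nu)>0$ such that every profile with $\|V\|_{L^\infty}+\|B\|_{C^{1,\mu}(\mathbb R^3)}\le M$ and $\kappa(B)<\varepsilon$ is trivial.

Since $\kappa(B)\le C\|B_r\|_{L^{3,\infty}}$, part (c) covers small radial tails of critical size. Neither (b) nor (c) asks the tangential components of $B$ to decay.

**Corollary 2.** A three-dimensional profile satisfying (G) is trivial under any one of these conditions:

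1. $B_r=o(|y|^{-1})$ at infinity.
2. $B_r\in L^q$ for one $q\in[1,3]$, or $B_r\in L^q\cap L^\infty$ for one $q\in(0,1)$.
3. At every point, the symmetric part of $\nabla V$ has all eigenvalues less than $\frac12$.
4. $\nabla V\in L^\infty$, and $B\in L^q$ for one $q$ with $0<q<3/(1+2\|\nabla V\|_\infty)$.

Condition 3 replaces the smallness hypothesis of [1, Theorem 1.2] by an explicit one-sided bound on $V$ alone. Condition 4 is Chae's own argument made quantitative. It is listed so that [1, Theorem 1.1] is contained here even for unbounded $B$.

Hypothesis (G) can be dropped in the finite-energy class, if a condition is imposed on all of $B$.

**Theorem 3.** Let $(V,B)$ be a three-dimensional profile such that

$$\sup_{-1<t<0}\int_{D_1}|v|^2\,dx+\int_{-1}^0\!\int_{D_1}|\nabla v|^2\,dx\,dt<\infty.\tag{E}$$

Suppose that $R_jB(R_j\,\cdot)\to0$ in measure on bounded sets for some $R_j\to\infty$. This holds if $B\in L^q$ for one $q\in(0,3]$. Then $V=B=0$. Moreover, every profile with $V,B\in L^3(\mathbb R^3)$ is zero.

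The last assertion is the analogue of the Nečas–Růžička–Šverák theorem. Section 7 shows that $\alpha<1$ is sharp in Theorem 1(a),(b), and that linear flux growth is sharp for equation (2). It also treats asymptotically self-similar blow-up. I do not settle the three-dimensional problem for profiles with a large radial tail of size $|y|^{-1}$.

The main new ingredient is a statement about frozen-in fields that does not use the momentum equation.

**Theorem 4 (flux bound).** Let $\gamma,k>0$ and $\alpha<1$. Let $V,B\in C^1(\mathbb R^3;\mathbb R^3)$ be divergence free, put $W=\gamma y+V$, and assume

$$|V(y)\cdot y|\le C|y|^{1+\alpha}\ \ (|y|\ge1),\qquad W\cdot\nabla B-B\cdot\nabla W+kB=0.\tag{3}$$

If $B\not\equiv0$, there is $c>0$ such that $F(R)\ge cR^{3-k/\gamma}$ for all large $R$.

Equation (2) is the case $\gamma=\frac12$, $k=1$. Theorem 4 also applies to self-similar ideal MHD ($k=1$), and to the vorticity of a $C^2$ self-similar Euler profile ($k=1+\gamma$).

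## 2. The self-similar flow

Assume (3), in dimension $n=2$ or $3$. Let $\Phi_s$ be the flow of $W$. The use of this flow and of the Cauchy formula below is standard; see for instance [1, 6].

The bound on $V\cdot y$ makes the flow complete. Each $\Phi_s$ is a $C^1$ diffeomorphism with $\det D\Phi_s=e^{n\gamma s}$. Outside the unit ball,

$$\Big|\frac d{ds}\log|\Phi_sy|-\gamma\Big|\le C|\Phi_sy|^{\alpha-1}.$$

Choose $R_0\ge1$ so that $CR_0^{\alpha-1}\le\gamma/2$ and $\int_0^\infty C(R_0e^{\gamma s/2})^{\alpha-1}ds\le\log2$. Then, for $|y|\ge R_0$ and $s\ge0$,

$$W(y)\cdot y\ge\tfrac\gamma2|y|^2,\qquad \tfrac12e^{\gamma s}|y|\le|\Phi_sy|\le2e^{\gamma s}|y|.\tag{4}$$

In particular, $\overline D_R$ is backward invariant for $R\ge R_0$, and every trajectory meets $\overline D_{R_0}$.

The Cauchy formula is

$$D\Phi_s(y)B(y)=e^{ks}B(\Phi_sy).\tag{5}$$

It holds because both sides solve $\xi'=DW(\Phi_sy)\xi$ with $\xi(0)=B(y)$.

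Let $\Psi_\tau$ be the local flow of $B$. It preserves volume, and we call its orbits *field lines*. By (5),

$$\Phi_s(\Psi_\tau y)=\Psi_{e^{ks}\tau}(\Phi_sy).\tag{6}$$

Thus $\Phi_s$ maps field lines onto field lines.

The next two lemmas concern profiles satisfying (G), so $\gamma=\frac12$ and $k=1$.

**Lemma 5.** If the symmetric part of $\nabla V$ has all eigenvalues less than $\frac12$ on $\overline D_{R_0}$, then $B=0$.

*Proof.* By (2) and compactness, $W\cdot\nabla|B|^2\le-\delta|B|^2$ on $\overline D_{R_0}$ for some $\delta>0$. For $y$ in this ball, backward invariance gives
$$|B(y)|^2\le e^{-\delta s}\max_{\overline D_{R_0}}|B|^2\qquad(s\ge0).$$
So $B$ vanishes on the ball, and by (5) it vanishes everywhere. ∎

We use the standard interior Stokes estimates [8, §IV.4]. Let $1<r<\infty$, and suppose $\operatorname{div}u=0$ and $\nu\Delta u-\nabla p=f+\operatorname{div}G$ in $D_2$. Then

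$$\|u\|_{W^{1,r}(D_1)}\le C\|(u,f,G)\|_{L^r(D_2)}.$$

If $G=0$, then also

$$\|u\|_{W^{j+2,r}(D_1)}\le C\big(\|f\|_{W^{j,r}(D_2)}+\|u\|_{W^{1,r}(D_2)}\big).$$

In particular, every profile has $V\in W^{2,r}_{\rm loc}$ and $\Pi\in W^{1,r}_{\rm loc}$.

**Lemma 6.** If $B=0$, then $V$ is constant.

*Proof.* This is Tsai's argument [11], included to cover (G). Apply the Stokes estimates on unit balls, first with $W\cdot\nabla V=\operatorname{div}(V\otimes W)-\frac n2V$, and then repeatedly with $f=\frac12V+W\cdot\nabla V$ and $r>n$. They show that $V$ is smooth and that each of its derivatives grows at most polynomially. By (1), the same holds for $\Pi$.

Put $H=\frac12|W|^2+\Pi-\frac18|y|^2$ and $L=\nu\Delta-W\cdot\nabla$. Equation (1) reads
$$W\cdot\nabla W+\nabla\big(\Pi-\tfrac18|y|^2\big)=\nu\Delta W.$$
Taking its scalar product with $W$, and its divergence, gives $LH=\nu|\operatorname{curl}V|^2$.

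Let $g=e^{|y|^2/(16\nu)}$. By (4), $Lg<0$ outside some ball $D_{R_1}$. For $\epsilon>0$, the function $H-\epsilon g$ is a strict subsolution there and tends to $-\infty$. Its maximum over $|y|\ge R_1$ is therefore attained on $|y|=R_1$. Letting $\epsilon\to0$ shows that $H$ attains a global maximum.

By the strong maximum principle, $H$ is constant, so $\operatorname{curl}V=0$. Thus $V$ is harmonic and sublinear, hence constant. ∎

## 3. Proof of Theorem 4

Call a field line *long* if it contains points $p,q$ with $|p|>R_0$ and $|q|>4|p|$.

### Step 1. One long field line implies the flux bound

Write $q=\Psi_Tp$, where $T\ne0$, and choose $r$ with $2|p|<r<|q|/2$. There is a closed ball $E$ centred at $p$ such that $\Psi_\tau$ is defined on $E$ for $\tau$ between $0$ and $T$, and

$$R_0<|y|<r/2,\qquad|\Psi_Ty|>2r\qquad(y\in E).\tag{7}$$

Given $R\ge r$, define $s\ge0$ by $R=re^{\gamma s}$. By (4) and compactness, for all sufficiently small $\delta>0$,

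$$|\Phi_sy|<R,\qquad|\Phi_s\Psi_Ty|>R+\delta\qquad(y\in E).$$

Let $\eta$ be smooth, radial and nondecreasing in $|y|$, with $\eta=0$ on $D_R$ and $\eta=1$ outside $D_{R+\delta}$. Put $f=\eta\circ\Phi_s$. Then $f(\Psi_Ty)-f(y)=1$ on $E$. Since each $\Psi_\tau$ is injective and preserves volume,

$$|E|=\int_0^T\!\!\int_E(B\cdot\nabla f)(\Psi_\tau y)\,dy\,d\tau\le|T|\int_{\mathbb R^3}|B\cdot\nabla f|.$$

By (5), $B\cdot\nabla f=e^{ks}(B\cdot\nabla\eta)\circ\Phi_s$. Changing variables,

$$\int|B\cdot\nabla f|=e^{(k-3\gamma)s}\int|B\cdot\nabla\eta|\le e^{(k-3\gamma)s}\max_{[R,R+\delta]}F.$$

The function $F$ is continuous. Letting $\delta\to0$ gives

$$F(R)\ge\frac{|E|}{|T|}\Big(\frac Rr\Big)^{3-k/\gamma}\qquad(R\ge r).\tag{8}$$

### Step 2. There is no nonconstant periodic field line

We use a simple form of Yorke's lower bound for periods [12]. Fix $R\ge R_0$ and put $\ell=\max_{\overline D_R}|\nabla B|$. Let $x(\tau)$ be a nonconstant solution of $x'=B(x)$ in $\overline D_R$ with period $T$. Since $x'$ has mean zero,

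$$\max|x'|\le T\max|x''|\le T\ell\max|x'|.$$

Hence $T\ell\ge1$. By (6), the image of this orbit under $\Phi_{-s}$ is a nonconstant field line of period $e^{-ks}T$. For $s\ge0$ it still lies in $\overline D_R$. Thus $e^{-ks}T\ell\ge1$ for all $s\ge0$, which is impossible.

### Step 3. If $B\not\equiv0$, there is a long field line

Suppose that no field line is long. Since field lines are connected,

$$|\Psi_\tau y|\le4\max(|y|,R_0)\tag{9}$$

whenever the left side is defined. So $\Psi$ is complete, and each set $\bigcup_\tau\Psi_\tau(D_R)$ is open, bounded and invariant. By the Poincaré recurrence theorem, almost every $y$ is *recurrent*, meaning that $\Psi_{\tau_j}y\to y$ for some $\tau_j\to+\infty$.

Define

$$K=\bigcap_{s\ge0}\Phi_{-s}(\overline D_{R_0}),\qquad U=\mathbb R^3\setminus K,\qquad\Sigma=\partial D_{R_0}.$$

The set $K$ is compact and $\Phi$-invariant. It has measure zero because $\det D\Phi_{-s}=e^{-3\gamma s}$. By (4), every $\Phi$-trajectory in $U$ crosses $\Sigma$ exactly once, transversally, and then tends to infinity. Hence $(s,\omega)\mapsto\Phi_s\omega$ is a $C^1$ diffeomorphism from $\mathbb R\times\Sigma$ onto $U$.

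Choose a recurrent point $y\in U$ with $B(y)\ne0$, and let $\Gamma$ be its field line.

*The line $\Gamma$ lies in $U$.* Suppose $z\in\Gamma\cap K$. The field line $\Phi_s\Gamma$ contains both $\Phi_sz\in\overline D_{R_0}$ and $\Phi_sy$. Since $|\Phi_sy|\to\infty$, this contradicts (9).

*Projection to the sphere.* On $\Sigma$ write $B=hW+Z$, where $h(\omega)=(B\cdot\omega)/(W\cdot\omega)$. Then $Z$ is a $C^1$ vector field tangent to $\Sigma$. By (5) and the identity $D\Phi_sW=W\circ\Phi_s$,

$$B(\Phi_s\omega)=e^{-ks}\big(h(\omega)W(\Phi_s\omega)+D\Phi_s(\omega)Z(\omega)\big).$$

The coordinates $(s(\tau),\omega(\tau))$ of $\Psi_\tau y$ therefore satisfy

$$s'=e^{-ks}h(\omega),\qquad\omega'=e^{-ks}Z(\omega).$$

Since $\Gamma$ is bounded, (4) shows that $s(\tau)$ is bounded above. So $\theta(\tau)=\int_0^\tau e^{-ks(\tau')}d\tau'$ is an increasing bijection of $[0,\infty)$. In the time $\theta$, the curve $\omega$ is a forward orbit of $Z$, and $\omega(0)$ is recurrent for $Z$.

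By Poincaré–Bendixson theory, a recurrent point of a $C^1$ vector field on the two-sphere is an equilibrium or is periodic. In either case $\omega(T)=\omega(0)$ for some $T>0$. Consequently

$$\Psi_Ty=\Phi_cy,\qquad c=s(T)-s(0).$$

If $c=0$, then $\Gamma$ is a nonconstant periodic field line, contrary to Step 2.

If $c\ne0$, the field lines $\Phi_c\Gamma$ and $\Gamma$ share a point, so they coincide. Then $\Phi_{j|c|}y\in\Gamma$ for every $j\in\mathbb N$. These points tend to infinity, contrary to (9).

So a long field line exists, and Step 1 completes the proof. ∎

## 4. Three-dimensional profiles

**Proof of Theorem 1(b).** Here $3-k/\gamma=1$. Theorem 4 gives $B=0$, and Lemma 6 shows that $V$ is constant. ∎

**Proof of Theorem 1(c).** Suppose there are nontrivial profiles $(V_j,B_j)$ obeying the bound $M$, with $\kappa(B_j)\to0$. By Lemma 6, $B_j\not\equiv0$.

The Stokes estimates bound $V_j$ in $W^{2,r}_{\rm loc}$ for every $r<\infty$. A subsequence of $(V_j,B_j)$ therefore converges in $C^1_{\rm loc}$ to a pair $(V,B)$ with $|V|\le M$. This pair is a profile: (1) passes to the limit against divergence-free test fields, and de Rham's theorem supplies the pressure. One radius $R_0=R_0(M)$ works for $V$ and for all $V_j$.

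Suppose $B\not\equiv0$. By Step 3 it has a long field line, so there are $E,T,r$ satisfying (7). By continuous dependence of flows on the vector field, (7) holds with the same $E,T,r$ for the flow of $B_j$ when $j$ is large. Then (8) gives $\kappa(B_j)\ge|E|/(|T|r)$, a contradiction.

Hence $B=0$, and $V$ is constant by Lemma 6. So $\nabla V_j\to0$ uniformly on $\overline D_{R_0}$. Lemma 5 now gives $B_j=0$ for large $j$, again a contradiction. ∎

**Proof of Corollary 2.** Condition 1 gives $F(R)=o(R)$. For $1\le q\le3$, Hölder's inequality gives

$$\min_{[R,2R]}F\le\frac1R\int_{R<|y|<2R}|B_r|\le CR^{2-3/q}\|B_r\|_{L^q(|y|>R)}=o(R).$$

For $q<1$ we have $L^q\cap L^\infty\subset L^1$. Thus Theorem 1(b) applies under conditions 1 and 2.

Under condition 3, Lemma 5 gives $B=0$.

Under condition 4, put $\ell=\|\nabla V\|_\infty$. By (2), $|B(\Phi_sy)|\ge e^{-(1/2+\ell)s}|B(y)|$ for $s\ge0$. Therefore

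$$\int|B|^q=e^{3s/2}\int|B\circ\Phi_s|^q\ge e^{(3/2-q(1/2+\ell))s}\int|B|^q,$$

which forces $B=0$. In the last two cases Lemma 6 finishes the proof. ∎

## 5. Two-dimensional profiles: proof of Theorem 1(a)

We first show that $B$ automatically decays at the critical rate. We then iterate a local energy inequality, in the spirit of Chae and Shvydkoy [4].

### Step 1. Decay of $B$

Since $\operatorname{div}W=1$, equation (2) can be written as $\partial_j(W_jB_i-B_jW_i)=0$. This says that $W_1B_2-W_2B_1$ is constant. The field $W$ points outward on $\partial D_{R_0}$, so it has a zero, and the constant is $0$.

On $|y|\ge R_0$ we thus have $B=fW$ with $f\in C^1$. The equation $\operatorname{div}B=0$ gives $W\cdot\nabla f=-f$. Hence $f(\Phi_s\omega)=e^{-s}f(\omega)$ for $|\omega|=R_0$ and $s\ge0$. By (4), $|f(y)|\le C|y|^{-2}$, and so

$$|B(y)|\le C(1+|y|)^{-1}.\tag{10}$$

Write $\|g\|_R^2=|D_R|^{-1}\int_{D_R}|g|^2$, and put

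$$a(R)=\inf_{c\in\mathbb R^2}\|V-c\|_R,\qquad p(R)=\inf_{\ell\text{ affine}}\|\Pi-\ell\|_R.$$

For $\beta\in[-1,\alpha]$, let $(H_\beta)$ be the statement that $a(R)\le CR^\beta$ for $R\ge1$. By (G), $(H_\alpha)$ holds. Assume $(H_\beta)$ from now on.

### Step 2. The pressure satisfies $p(R)\le CR^{\alpha+\beta}$

Let $c$ be the mean of $V$ on $D_R$, and put $G=B\otimes B-(V-c)\otimes(V-c)$. Then $\Delta\Pi=\partial_i\partial_jG_{ij}$. By (G), (10) and $(H_\beta)$,

$$\|G\|_R\le C(R^{-1}+R^{\alpha+\beta})\le CR^{\alpha+\beta}.$$

Put $\Pi_1=\partial_i\partial_j\Delta^{-1}(G_{ij}\mathbf 1_{D_R})$. Plancherel's theorem gives $\|\Pi_1\|_R\le CR^{\alpha+\beta}$, and $h=\Pi-\Pi_1$ is harmonic in $D_R$. Apply the interior second-derivative estimate to $h$ minus an affine function. For $0<\theta\le\frac12$ this gives

$$p(\theta R)\le C_0\theta^2p(R)+C_\theta R^{\alpha+\beta},\tag{11}$$

where $C_0$ is an absolute constant.

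We also need a crude bound. Let $\varrho_R=R^{-2}\varrho(\cdot/R)$, where $\varrho$ is a radial mollifier supported in $D_{1/4}$. By the mean value property, $\nabla h=(\nabla\Pi-\nabla\Pi_1)*\varrho_R$ on $D_{R/2}$. Moreover,

$$\nabla\Pi=\nu\Delta V+\tfrac12V-\operatorname{div}(V\otimes W-B\otimes B).$$

Moving the derivatives onto $\varrho_R$ gives $|\nabla h|\le CR^\alpha$ on $D_{R/2}$. Hence $p(R)\le CR^{1+\alpha}$ for $R\ge1$.

Fix $\lambda\in(1+\alpha,2)$ and choose $\theta$ with $C_0\theta^2\le\theta^\lambda$. Iterating (11),

$$p(R)\le\theta^{j\lambda}p(\theta^{-j}R)+CR^{\alpha+\beta}\sum_{i\ge0}\theta^{i(\lambda-\alpha-\beta)}.$$

The first term tends to $0$ as $j\to\infty$, by the crude bound. The series converges because $\alpha+\beta<\lambda$. This proves the claim.

### Step 3. The energy inequality

Choose a smooth nonincreasing function $\varphi_0$ that equals $1$ on $[0,\frac12]$, vanishes on $[5,\infty)$, and has $\varphi_0'<0$ on $[1,4]$. For $R\ge2R_0$ put

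$$\varphi=\varphi_0(|y|/R),\qquad m_R=\frac{\int V\varphi}{\int\varphi},\qquad u=V-m_R.$$

Then $\int u\varphi=0$ and $\|u\|_{5R}\le Ca(5R)$.

Test (1) with $u\varphi$ and (2) with $B\varphi$, and add. Since $\operatorname{div}W=1$ and $\int u\varphi=0$, the terms in $\int(|u|^2+|B|^2)\varphi$ cancel. For every affine $\ell$ we obtain

$$\nu\!\int|\nabla V|^2\varphi-\frac12\!\int(|u|^2+|B|^2)\,W\!\cdot\!\nabla\varphi
=\frac\nu2\!\int|u|^2\Delta\varphi+\!\int(\Pi-\ell)\,u\!\cdot\!\nabla\varphi-\!\int(u\!\cdot\!B)\,B\!\cdot\!\nabla\varphi.$$

By (4), $-W\cdot\nabla\varphi$ is nonnegative everywhere. On $A_R=\{R\le|y|\le4R\}$ it is bounded below by a positive constant independent of $R$.

For the best choice of $\ell$, the three terms on the right are bounded by $CR^{2\beta}$, $CR^{1+\alpha+2\beta}$ and $CR^{\beta-1}$. The middle bound dominates. With $\beta'=\beta-\frac{1-\alpha}2$, we conclude that

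$$\int_{D_{R/2}}|\nabla V|^2+\int_{A_R}|V-m_R|^2\le CR^{2+2\beta'}.\tag{12}$$

### Step 4. Iteration

If $\beta'<-1$, letting $R\to\infty$ in (12) shows that $V$ is constant.

Suppose $\beta'\ge-1$. Put $r_j=2^{j+1}R_0$ and $m_j=m_{r_j}$. Applying (12) on the overlap of consecutive annuli gives $|m_{j+1}-m_j|\le Cr_j^{\beta'}$. Hence

$$|m_j-m_J|\le CJ\big(r_j^{\beta'}+r_J^{\beta'}\big)\qquad(0\le j\le J).$$

Cover $D_{r_J}$ by $D_{r_0}$ and the annuli $A_{r_j}$ with $j\le J$. Since $2+2\beta'\ge0$,

$$\int_{D_{r_J}}|V-m_J|^2\le CJ^3r_J^{2+2\beta'}\qquad(J\ge1).$$

Thus $(H_{\beta''})$ holds for $\beta''=\beta-\frac{1-\alpha}4$, because $\beta''>\beta'\ge-1$.

Each repetition lowers $\beta$ by a fixed amount, so we reach the case $\beta'<-1$ after finitely many steps. Therefore $V$ is constant, and Lemma 5 gives $B=0$. ∎

## 6. Proof of Theorem 3

By scaling, (E) holds on $D_N$ with the bound $CN$, for every $N\ge1$. Summing over dyadic annuli gives
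$$\sup_{-1<t<0}\big\|v(t)/(1+|x|)\big\|_{L^2}<\infty.$$

Let $X_t(y)$ be the trajectory of $v$ with $X_{-1}(y)=y$, defined on a maximal interval $[-1,t_*(y))\subset[-1,0)$. On its domain, $X_t$ is injective and preserves volume. For a ball $E$ it follows that

$$\int_E\int_{-1}^{t_*(y)}\frac{|v(X_t,t)|}{1+|X_t|}\,dt\,dy\le C|E|^{1/2}.$$

So almost every trajectory is bounded, and hence has $t_*=0$.

Let $E_N$ be the set of points whose trajectories stay in $D_N$. Then

$$\int_{E_N}\int_{-1}^0|\nabla v(X_t,t)|\,dt\,dy\le\int_{-1}^0\int_{D_N}|\nabla v|<\infty.$$

The induction equation gives

$$|b(X_t(y),t)|\ge|B(y)|\exp\Big(-\int_{-1}^0|\nabla v(X_{t'}(y),t')|\,dt'\Big).$$

If $B\not\equiv0$, there are therefore $N,\delta>0$ and a set $E'\subset E_N$ of positive measure on which $|b(X_t(y),t)|\ge\delta$ for all $t\in[-1,0)$. Consequently

$$\big|\{x\in D_N:|b(x,t)|\ge\delta\}\big|\ge|E'|\qquad(-1\le t<0).$$

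Since $b(x,-R^{-2})=RB(Rx)$, this contradicts the hypothesis. Hence $B=0$.

Tsai's theorem [11, Theorem 2] states that a backward self-similar weak solution of the three-dimensional Navier–Stokes equations satisfying (E) vanishes. So $V=0$.

If $B\in L^q$ with $0<q\le3$, then for every $\delta>0$,

$$\int_{|x|>\delta}|RB(Rx)|^q\,dx=R^{q-3}\int_{|y|>\delta R}|B|^q\,dy\to0.$$

This gives the required convergence in measure.

Finally, let $V,B\in L^3$. It remains to verify (E). Put $\Pi_0=\partial_i\partial_j\Delta^{-1}(B_iB_j-V_iV_j)\in L^{3/2}$. Then $h=\Pi-\Pi_0$ is harmonic, so $\nabla h=\nabla h*\varrho_R$ for a radial mollifier at scale $R$. Write (1) in divergence form and apply Hölder's inequality. At each fixed point this gives $\nabla h*\varrho_R=O(R^{-1})$. So $h$ is constant, and we may take $\Pi=\Pi_0$.

The norms $\|v(t)\|_3$, $\|b(t)\|_3$ and $\|\pi(t)\|_{3/2}$ are then finite and independent of $t$. With $e=\frac12(|v|^2+|b|^2)$, the local energy identity is

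$$\partial_te+\operatorname{div}\big((e+\pi)v-(v\cdot b)b\big)+\nu|\nabla v|^2=\tfrac\nu2\Delta|v|^2.$$

Tested against a fixed spatial cutoff, all its flux terms are bounded uniformly in $t$. Integrating in time gives (E). ∎

## 7. Sharpness, and asymptotically self-similar blow-up

**The exponent in (G).** In two dimensions, $V=(y_1/2,-y_2/2)$ and $B=e_1$ form a nontrivial profile with quadratic pressure. In three dimensions, so do $V=(y_1/2,-y_2/2,0)$ and $B=0$. Thus Theorem 1(a),(b) fail for $\alpha=1$.

**The flux bound.** Let $\Lambda=\operatorname{diag}(-\frac14,-\frac14,\frac12)$. Choose a radial $\chi\in C_c^\infty(D_2)$ with $0\le\chi\le1$ and $\chi=1$ on $D_1$. Put

$$V=\operatorname{curl}\big(\tfrac13\chi\,(\Lambda y)\times y\big).$$

Then $V=\Lambda y$ on $D_1$, and $V\cdot y=\chi\,y\cdot\Lambda y$ everywhere. Hence $W\cdot y\ge|y|^2/4$, and every backward trajectory tends to $0$.

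Inside $D_1$ the flow is $\operatorname{diag}(e^{s/4},e^{s/4},e^s)$. So the formula

$$B(y)=e^{-s}D\Phi_s(\Phi_{-s}y)\,e_3$$

is independent of $s$ once $\Phi_{-s}y\in D_1$. It defines a smooth field without zeros. This field is divergence free because $\Phi_s$ has constant Jacobian. It satisfies (5), and hence (2).

For $|y|\ge2$, equation (2) reads $B+y\cdot\nabla B=0$, so $B$ is homogeneous of degree $-1$ there. Thus $F(R)=cR$ for $R\ge2$, and $B$ belongs to $L^{3,\infty}$ and to every $L^q$ with $q>3$.

The rate in Theorem 4 and the endpoint $q=3$ are therefore optimal for the induction equation, even when $V\in C_c^\infty$. This pair is not claimed to solve (1). It shows that going beyond Theorem 1(b) requires the momentum equation, as in Theorem 1(c).

Finally, Theorem 1 also strengthens [1, Theorem 1.3].

**Corollary 7.** Let $(v,b)\in C([0,T);H^m(\mathbb R^n))$ solve the MHD system, where $m>n/2+1$ is an integer. Suppose that, as $t\to T$, the fields $\sqrt{T-t}\,(v,b)(\sqrt{T-t}\,y,t)$ converge locally uniformly to $(V,B)\in C^1$, and that their gradients converge uniformly on $\mathbb R^n$. Assume (G), and if $n=3$ assume also $\kappa(B)=0$. Then the solution extends beyond $T$ in $H^m$.

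*Proof.* In the time $s=-\log(T-t)$, the rescaled fields solve (1) and (2) with $s$-derivatives added. Test these equations against fixed compactly supported fields, divergence free in the case of (1). Integrate over $[s,s+1]$ and let $s\to\infty$. This shows that $(V,B)$ is a profile, and it is trivial by Theorem 1. Hence $(T-t)\|\nabla(v,b)(t)\|_\infty\to0$.

The standard energy estimate [1, proof of Lemma 2.1] is

$$\frac d{dt}\|(v,b)\|_{H^m}^2\le C\|\nabla(v,b)\|_\infty\|(v,b)\|_{H^m}^2.$$

It gives $\|(v,b)(t)\|_{H^m}=O((T-t)^{-1/2})$. By Sobolev embedding, $\|\nabla(v,b)\|_\infty$ is then integrable up to $T$. The same estimate now bounds the $H^m$ norm, and the local existence theorem in $H^m$ [7] extends the solution. ∎
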